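\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Delay and free boundaries without monotonicity]
{Sharp spreading in a delayed free boundary problem with non-monotone birth function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the delayed Fisher-KPP equation with Stefan free boundaries when the birth function $f$ is not monotone. If $|f'(s)|<f'(0)$ for $s>0$, then for every delay and every large Stefan coefficient $\mu$ the fronts of all spreading solutions converge exponentially to a unique semi-wave. No stability of the positive equilibrium is needed, so Nicholson's equation is covered for all supercritical birth rates. A restriction on $\mu$ is necessary: for small $\mu$ the fronts can be faster than the semi-wave by an arbitrarily large factor. The semi-wave is unique for every $\mu$, and is slowed down by the delay, as soon as $f(s)/s$ is nonincreasing.
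\end{abstract}

\maketitle

\section{Introduction}

The equation $u_t=u_{xx}+u(1-u)$ of Fisher \cite{Fisher} and Kolmogorov, Petrovski and Piskunov \cite{KPP} is the basic model of an invasion. Du and Lin \cite{DL} posed it on an interval whose ends move by the Stefan law, and found that the invasion speed is selected by a semi-wave. Du, Matsuzawa and Zhou \cite{DMZ} then proved that spreading solutions converge to a translate of that semi-wave.

Sun and Fang \cite{SF} added a maturation delay and arrived at the problem
\begin{equation}\label{P}\tag{$P$}
\begin{cases}
u_t=u_{xx}-du+f(u(t-\tau,x)), & g(t)<x<h(t),\ t>0,\\
u(t,g(t))=0,\quad g'(t)=-\mu u_x(t,g(t)), & t>0,\\
u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t)), & t>0,\\
u(\theta,x)=\phi(\theta,x), & g(\theta)\le x\le h(\theta),\ -\tau\le\theta\le0,
\end{cases}
\end{equation}
where $d,\tau,\mu>0$. The datum $\phi$ is $C^{1,2}$, positive between $g(\theta)$ and $h(\theta)$ and zero at these points, and $[g(\theta),h(\theta)]\subset[g(0),h(0)]$. We extend $u$ and $\phi$ by zero, and take the extension of $\phi$ to be H\"older continuous. A \emph{semi-wave} is a pair $(c,q)$ with $c>0$ and
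\begin{equation}\label{sw}
\begin{cases}
q''-cq'-dq+f(q(z-c\tau))=0,\quad q>0, & z>0,\\
q=0\ \text{ on }(-\infty,0],\qquad \mu q'(0^+)=c,\qquad \sup q<\infty.
\end{cases}
\end{equation}
Sun and Fang assume that $f'(0)>d$, that $f(s)=ds$ has one positive root $u^*$, that $\phi\le u^*$, and that on $[0,u^*]$ the function $f$ is \emph{increasing} and $f(s)/s$ is decreasing. They prove that there is a unique semi-wave $(c^*,q)$ with limit $u^*$, and that $c^*$ decreases with $\tau$ \cite[Theorem 1.3]{SF}. Their main result \cite[Theorem 1.4]{SF} says that every spreading solution satisfies
\begin{equation}\label{SF}
h(t)-c^*t\to H_1,\quad h'(t)\to c^*,\quad
\sup_{0\le x\le h(t)}|u(t,x)-q(c^*t+H_1-x)|\to0
\end{equation}
for some $H_1\in\R$, and likewise at the left front.

Later work treats delay-induced nonlocal terms \cite{DFS,FT} and delayed epidemic systems \cite{CTTW}. Without delay, sharp convergence is now known for general time-periodic monostable reactions \cite{DM}. All these papers use the comparison principle, which fails for \eqref{P} when $f$ is not monotone. For the birth function $f(s)=pse^{-s}$ of Nicholson's equation \cite{GBN}, this limits \eqref{SF} to $1<p/d\le e$. We know of no convergence result for \eqref{P} beyond the monotone range.

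On the whole line, non-monotone waves are known to be stable in exponentially weighted norms when $|f'|\le f'(0)$; see Chern, Mei, Yang and Zhang \cite{CMYZ}, Solar and Trofimchuk \cite{ST}, and Solar \cite{So}. Those estimates require the speed to be at least the minimal wave speed $c_0$. A semi-wave is slower than $c_0$, and in its frame they allow exponential growth.

In this paper we remove the monotonicity of $f$. Our standing assumption is
\begin{itemize}
\item[\bf(H)] $f\in C^{1+\alpha}_{loc}([0,\infty))$ for some $\alpha\in(0,1)$, $f$ is bounded, $f(0)=0$, $p:=f'(0)>d$, and $0<f(s)<ps$ for $s>0$.
\end{itemize}
No upper bound is imposed on $\phi$. The following conditions are assumed only where stated.
\begin{itemize}
\item[\bf(S)] $f(s)/s$ is nonincreasing for $s>0$.
\item[\bf(L)] $|f'(s)|<p$ for $s>0$.
\item[\bf(A)] The only compact interval $I\subset(0,\infty)$ with $I\subset d^{-1}f(I)$ is a point $\{u^*\}$.
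\end{itemize}

\begin{prop}[Spreading-vanishing dichotomy]\label{p:dich}
Let $g_\infty,h_\infty$ be the limits of $g,h$ as $t\to\infty$. Either $h_\infty-g_\infty\le\pi/\sqrt{p-d}$ and $u\to0$ uniformly (vanishing), or $(g_\infty,h_\infty)=\R$ (spreading). Under {\bf(A)}, spreading solutions tend to $u^*$ locally uniformly.
\end{prop}

\begin{thm}[Semi-wave]\label{t:sw}
Problem \eqref{sw} has a solution for all $\tau,\mu>0$. Under {\bf(S)} the solution $(c^*,q)$ is unique, and $c^*$ is strictly decreasing in $\tau$ and strictly increasing in $\mu$. Under {\bf(A)} every semi-wave has the limit $u^*$.
\end{thm}

The speed $c_0$ is the least $c>0$ for which $\lambda^2-c\lambda-d+pe^{-\lambda c\tau}$ has a positive zero \cite[Lemma 3.2]{SF}. At $c=c_0$ this zero is double; call it $\nu$, and put
\[
r=c_0\tau,\qquad \gamma=pe^{-\nu r},\qquad D=\frac{1+\gamma r^2/2}{1+\gamma\tau}.
\]
Our main result is the following.

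\begin{thm}[Spreading profile]\label{t:main}
Assume {\bf(L)} and let $\tau>0$ be arbitrary. There is $\mu_0=\mu_0(f,d,\tau)$ such that the following holds for $\mu\ge\mu_0$.
\begin{itemize}
\item[(i)] Problem \eqref{sw} has exactly one solution $(c^*,q)$, and
\[
c^*=c_0-\frac{\pi^2D\nu+o(1)}{(\ln\mu)^2}\qquad\text{as }\mu\to\infty.
\]
\item[(ii)] There is $\omega>0$ such that for every spreading solution there are $H_1\in\R$ and $C>0$ with
\[
|h(t)-c^*t-H_1|+|h'(t)-c^*|+\sup_{x\ge(c^*-\omega)t}|u(t,x)-q(c^*t+H_1-x)|\le Ce^{-\omega t}.
\]
\item[(iii)] If {\bf(A)} also holds, then every spreading solution satisfies \eqref{SF}.
\end{itemize}
The same statements hold at the left front, by the reflection $x\mapsto-x$.
\end{thm}

Nicholson's function satisfies {\bf(H)}, {\bf(S)} and {\bf(L)} for every $p>d$. So (i) and (ii) apply for all $p>d$ and $\tau>0$, whatever the dynamics behind the front may be. If $u^*=\ln(p/d)\le2$, the inequality $\tanh(a/2)<a/2$ for $a>0$ gives $|f(s)/d-u^*|<|s-u^*|$ for $0<s\ne u^*$, and {\bf(A)} follows. Hence, for large $\mu$, \eqref{SF} holds in the whole range $1<p/d\le e^2$ in which $u^*$ is linearly stable for every delay.

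One would like to have Theorem \ref{t:main} for all $\mu>0$, as in the monotone case. This is false, even for the speed alone and under all of our hypotheses.

\begin{thm}[Failure for small $\mu$]\label{t:ex}
Let $d=1$ and $M>0$. There exist a unimodal $f$ satisfying {\bf(H)}, {\bf(S)}, {\bf(L)}, {\bf(A)} and a delay $\tau$ such that, for every sufficiently small $\mu$, some spreading solution with $\phi\le u^*$ satisfies
\[
\liminf_{t\to\infty}\frac{h(t)}t>Mc^*.
\]
\end{thm}

Our $\mu_0$ is not explicit. We also do not decide whether the restriction on $\mu$ can be dropped for Nicholson's function with $e<p/d\le e^2$.

To prove Theorem \ref{t:main} we combine a weight as in \cite{CMYZ,ST,So} with the classical $L^1$ contraction for the enthalpy (see \cite{V}). For large $\mu$ the leading edge has width about $\nu^{-1}\ln\mu$. A sine-shaped profile on such an interval, and a speed correction as in (i), are familiar from the theory of fronts with a cut-off due to Brunet and Derrida \cite{BD}. We show that the \emph{difference} between a solution and a semi-wave, however small, follows a Dirichlet heat equation on this interval. Shifting the semi-wave cancels the first Fourier mode, and the other modes decay faster than the semi-wave itself.

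Section 2 collects basic estimates. Theorem \ref{t:sw} is proved in Section 3, Proposition \ref{p:dich} in Section 4, Theorem \ref{t:main} in Section 5, and Theorem \ref{t:ex} in Section 6.

\section{Well-posedness, lower bounds and an $L^1$ inequality}

\subsection{Well-posedness}\label{s:wp}
On each interval $[j\tau,(j+1)\tau]$ the delayed term is a known bounded nonnegative function. Local existence and uniqueness \cite[Theorem 2.1]{SF} therefore do not depend on the monotonicity of $f$. The maximum principle gives $u\le B:=\max\{\sup\phi,\sup f/d\}$, and
\[
u\le U:=1+\sup f/d\qquad\text{for large }t.
\]
The barrier $B[2M(h-x)-M^2(h-x)^2]$ of \cite[Lemma 2.2]{DL} yields
\begin{equation}\label{hprime}
0<h'(t),\,-g'(t)\le 2BM\mu.
\end{equation}
Here $M$ depends only on $B$, $\sup f$, $\|\phi(0,\cdot)\|_{C^1}$ and a lower bound for $h(0)-g(0)$. Thus the solution is global and classical. By parabolic $L^p$ estimates in the variables $h(t)-x$ and $x-g(t)$, for $t\ge1$ the derivative $u_x$ is bounded and $u,g',h'$ are uniformly H\"older continuous with exponent $1/4$.

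We call a function $u$ on $[-\tau,\infty)\times\R$ \emph{admissible} in either of two cases:
\begin{itemize}
\item $u$ is a space-time translate of a spreading solution, $u\le U$, and $h(0)-g(0)\ge1$;
\item $u=q(ct+a-x)$ for a semi-wave $(c,q)$, with $h=ct+a$ and $g=-\infty$.
\end{itemize}
In the second case $q\le\sup f/d<U$. Indeed, otherwise $q>\sup f/d$ and $q'>0$ at some point. From there on $q''>0$, so $q$ is unbounded.

\subsection{Lower bounds}
For $0<p'<p$ and all small $\delta>0$, {\bf(H)} gives
\begin{equation}\label{minor}
f(s)\ge p'\min\{s,\delta\}\qquad(0\le s\le U).
\end{equation}
So $u$ can be compared with subsolutions of $v_t=v_{xx}-dv+p'v(t-\tau,x)$ that take values in $[0,\delta]$. One applies the maximum principle on successive time intervals of length $\tau$.

\begin{lem}\label{l:grow}
There are $R,\lambda_0,\delta_0>0$, independent of $\mu$, with the following property. If $u$ is admissible, $t_0\ge0$, and $u\ge\ep>0$ on $[t_0-\tau,t_0]\times[x_0-R,x_0+R]$, then
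\[
u(t,x_0)\ge m(t):=\min\{\delta_0,\ep e^{\lambda_0(t-t_0)}\}\qquad(t\ge t_0).
\]
In particular, on any bounded interval $u\ge\delta_0$ for all large $t$.
\end{lem}

\begin{proof}
Fix $p'\in(d,p)$ and $\delta=\delta_0$ as in \eqref{minor}. Choose $R,\lambda_0$ with $\lambda_0+d+\pi^2/(4R^2)\le p'e^{-\lambda_0\tau}$. Since $m'\le\lambda_0m$ and $m(t-\tau)\ge e^{-\lambda_0\tau}m(t)$, the function $m(t)\cos\frac{\pi(x-x_0)}{2R}$ is a subsolution on $|x-x_0|<R$.
\end{proof}

\begin{lem}\label{l:liou}
Under {\bf(A)}, a solution of $u_t=u_{xx}-du+f(u(t-\tau,x))$ on $\R^2$ with $0<\inf u\le\sup u<\infty$ equals $u^*$.
\end{lem}

\begin{proof}
We have $u(t)=\int_0^\infty e^{-ds}e^{s\partial_x^2}f(u(t-s-\tau))\,ds$. Hence $I=[\inf u,\sup u]$ satisfies $I\subset d^{-1}f(I)$.
\end{proof}

\subsection{The $L^1$ inequality}
Let $\chi$ be the indicator function of $\{g(t)<x<h(t)\}$, and let $E=u+\chi/\mu$ be the enthalpy. By the Stefan conditions,
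\begin{equation}\label{enth}
E_t=u_{xx}-du+f(u(t-\tau,x))\qquad\text{in }\mathcal D'((0,\infty)\times\R).
\end{equation}

\begin{lem}\label{l:kato}
Let $u_1,u_2$ be admissible and $v=u_1-u_2$. Then $|E_1-E_2|=|v|+|\chi_1-\chi_2|/\mu$, and in the sense of distributions
\[
|E_1-E_2|_t\le|v|_{xx}-d|v|+|f(u_1)-f(u_2)|(t-\tau,x).
\]
\end{lem}

\begin{proof}
The identity holds because $v$ and $\chi_1-\chi_2$ never have opposite signs. Next, $|v|_t=\operatorname{sgn}(v)v_t$ a.e. For fixed $t$, the measure $|v|_{xx}$ is at least $\operatorname{sgn}(v)v_{xx}$ away from the points $g_i(t),h_i(t)$. So it suffices to check that its atoms at these points dominate $\mu^{-1}|\chi_1-\chi_2|_t$.

If $h_1$ lies outside $[g_2,h_2]$, both measures have the atom $h_1'/\mu$ at $h_1$. If $h_1\in(g_2,h_2)$, both have the atom $-h_1'/\mu$. If $h_1=h_2$, the atom of $|v|_{xx}$ is $|h_1'-h_2'|/\mu\ge|h_1-h_2|'/\mu$. Finally, $h_1=g_2$ at one time at most. The other endpoints are treated in the same way.
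\end{proof}

\section{Semi-waves}

Let $(c,q)$ be a semi-wave, and let $\lambda_-<0<\lambda_+$ be the roots of $\lambda^2-c\lambda-d$. Since $q$ is bounded,
\begin{equation}\label{qint}
q'(z)-\lambda_-q(z)=\int_z^\infty e^{\lambda_+(z-y)}f(q(y-c\tau))\,dy>0\qquad(z>0).
\end{equation}
Thus $q'\ge-\sqrt d\,q$. Applying Lemma \ref{l:grow} to $q(ct-x)$ we get, for $z_0>0$ and $t\ge0$,
\begin{equation}\label{qlow}
q(z_0+R+c\tau+ct)\ge\min\big\{\delta_0,\ e^{-\sqrt d(2R+c\tau)}q(z_0)e^{\lambda_0t}\big\}.
\end{equation}
In particular $\liminf_{z\to\infty}q\ge\delta_0$.

\begin{lem}\label{l:exist}
Problem \eqref{sw} has a solution.
\end{lem}

\begin{proof}
Set $f=0$ on $(-\infty,0)$. For $c>0$, solve the equation in \eqref{sw} by steps, with $q=0$ on $(-\infty,0]$ and $q'(0^+)=c/\mu$. The solution $q_c$ depends continuously on $c$. Let $\mathcal C_-$ be the set of $c$ for which $q_c$ takes a negative value. Let $\mathcal C_+$ be the set of $c$ for which $q_c>0$ on some interval $(0,z_1]$ and $q_c(z_1)>\sup f/d$. Both sets are open. They are disjoint, because for $c\in\mathcal C_+$ the function $q_c$ stays positive and tends to infinity, as in Section \ref{s:wp}.

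If $c^2/\mu>\sup f$, then $q_c''>0$ throughout, so $c\in\mathcal C_+$. Small $c$ belong to $\mathcal C_-$. Otherwise, along a sequence $c\to0$, the nonnegative functions $\mu q_c/c$ would be locally bounded in $C^2$ by Gronwall's inequality. They would converge to the solution of $y''+(p-d)y=0$, $y(0)=0$, $y'(0)=1$, which changes sign.

Hence some $c$ lies in neither set, and then $q_c\ge0$. A first positive zero $z_1$ of $q_c$ would exceed $c\tau$, because $q_c$ increases on $[0,c\tau]$. We would then have $q_c''(z_1)=-f(q_c(z_1-c\tau))<0$ at a minimum. So $0<q_c\le\sup f/d$ on $(0,\infty)$.
\end{proof}

Xu, Ji, Mei and Yin \cite{XJMY} compare sharp waves of delayed degenerate diffusion equations by taking the profile as the independent variable. Since our profiles need not be monotone, we use their primitive instead.

\begin{lem}\label{l:comp}
Assume {\bf(S)}. Let $(c_i,q_i)$ be a semi-wave for the parameters $(\mu_i,\tau_i)$, $i=1,2$. If $c_1\ge c_2$, $\mu_1\le\mu_2$ and $\tau_1\ge\tau_2$, then all three are equalities.
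\end{lem}

\begin{proof}
For a semi-wave put $v(a)=q(ca)$, $m=\int_0^av$ and $V(m)=v(a)$. By \eqref{qlow}, $m$ ranges over $[0,\infty)$. Integrating the equation gives
\[
c^{-2}v'(a)=\frac1\mu+v+dm-\int_0^{(a-\tau)_+}f(v).
\]
With $Y=V^2/(2c^2)$ and $b(s)=f(s)/s$ this becomes
\[
Y'(m)=\frac1\mu+V+dm-\int_0^{\Omega(m)}b(V),\qquad
\Omega(m)=\inf\Big\{n\in[0,m]:\int_n^m\frac1V\le\tau\Big\}.
\]
Let $Z=Y_1-Y_2$. If $Z\ge0$ on $[0,m]$, then $V_1\ge V_2$ and $b(V_1)\le b(V_2)$ there, and $\Omega_1(m)\le\Omega_2(m)$. Therefore
\begin{equation}\label{Z}
Z'(m)\ge V_1-V_2\ge c_2\big(\sqrt{2Y_1}-\sqrt{2Y_2}\big)\ge\kappa Z(m),
\end{equation}
with a fixed $\kappa>0$, since the $Y_i$ are bounded.

Suppose one of the three inequalities is strict. We claim that for some $m_0$ we have $Z\ge0$ on $[0,m_0]$ and $Z(m_0)>0$.
\begin{itemize}
\item If $\mu_1<\mu_2$, then $Z'(0)>0$.
\item If $\mu_1=\mu_2$ and $c_1>c_2$, then for small $m$ we have $\Omega_i=0$ and $V_i\sim c_i\sqrt{2m/\mu_1}$. So $Z'=V_1-V_2>0$.
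\item If only $\tau_1>\tau_2$ is strict, then $Z=0$ up to $m_*=\int_0^{\tau_2}v_2$. Just beyond $m_*$ we have $\Omega_1=0<\Omega_2$. So $Z'>V_1-V_2=\beta(m)Z$ with $\beta$ bounded, and $Z>0$.
\end{itemize}
This proves the claim. By \eqref{Z}, $Z(m)\ge Z(m_0)e^{\kappa(m-m_0)}$ for all $m\ge m_0$. This is impossible because $Z$ is bounded.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:sw}.}
Existence is Lemma \ref{l:exist}. Lemma \ref{l:comp} gives the uniqueness and strict monotonicity of $c^*$, and $c^*$ determines $q$ through an initial value problem. Under {\bf(A)}, \eqref{qlow} and Lemma \ref{l:liou} show that every limit of $q(z_n+ct-x)$ with $z_n\to\infty$ equals $u^*$. \hfill$\Box$

\section{Long time behavior of the solutions}

\noindent{\bf Proof of Proposition \ref{p:dich}.}
Suppose $h_\infty-g_\infty\le\pi/\sqrt{p-d}$, and let $\psi=\sin(\sqrt{p-d}\,(x-g_\infty))$. By \eqref{enth},
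\[
\frac{d}{dt}\Big[\int E\psi+\int_{t-\tau}^t\!\int f(u)\psi\Big]=-\int(pu-f(u))\psi .
\]
So the right side is integrable in time. Since $u$ is uniformly continuous and $f(s)<ps$ for $s>0$, we get $u\to0$ uniformly.

Otherwise $(g_\infty,h_\infty)$ contains an interval $[x_0-l,x_0+l]$ with $p':=d+\pi^2/(4l^2)<p$. By \eqref{minor}, $u\ge\ep\cos\frac{\pi(x-x_0)}{2l}$ there for some $\ep>0$ and all large $t$. Testing \eqref{enth} with $\psi=\sinh(\sqrt d\,(x-x_0)_+)$ gives
\[
\frac d{dt}\int E\psi\ge\sqrt d\,u(t,x_0)\ge\sqrt d\,\ep.
\]
As $E$ is bounded, $h_\infty=\infty$. In the same way $g_\infty=-\infty$. The last assertion follows from Lemmas \ref{l:grow} and \ref{l:liou}. \hfill$\Box$

\section{Asymptotic profiles of spreading solutions}

In this section {\bf(L)} holds and $f,d,\tau$ are fixed. We write
\[
L=\nu^{-1}\ln\mu,\qquad \Lambda=\pi^2D,\qquad y=x-c_0t.
\]
Since $\nu$ is a double zero,
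\begin{equation}\label{double}
\nu^2-c_0\nu-d=-\gamma,\qquad 2\nu-c_0=\gamma r.
\end{equation}

\subsection{A diffusion limit in the leading edge}
To an admissible $u$ we attach the state $X_u(t)=(X^0,X^1)\in L^1(\R)\times L^1((0,\tau)\times\R)$ given by
\[
X^0(y)=e^{\nu y}E(t,y+c_0t),\qquad
X^1(\theta,y)=e^{\nu y}f\big(u(t+\theta-\tau,\,y+c_0(t+\theta))\big).
\]
For $u\equiv0$ we set $\chi=0$ and $X_u=0$. Put
\[
\la X,\varphi\ra=\int X^0\varphi\,dy+\int_0^\tau\!\!\int X^1\varphi\,dy\,d\theta,\qquad
\|X\|=\la|X|,1\ra .
\]
Replacing $u$ by $u(t+t_0,x+c_0t_0+a)$ replaces $X_u(t)(y)$ by $e^{-\nu a}X_u(t+t_0)(y+a)$. So we may normalize $\|X_u\|$ at any given time by a translation.

Let $u_1$ be admissible, and let $u_2$ be admissible or zero. As functions of $(t,y)$, define
\[
w=e^{\nu y}(u_1-u_2),\qquad k=\frac{e^{\nu y}}\mu(\chi_1-\chi_2),\qquad
\rho=\frac1p\int_0^1f'(\theta u_1+(1-\theta)u_2)\,d\theta .
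\]
Then $X=X_{u_1}-X_{u_2}$ has the components $w+k$ and $\gamma(\rho w)(t+\theta-\tau,y+r)$. By {\bf(H)} and {\bf(L)}, there are $C,\kappa_0>0$ with
\begin{equation}\label{rho}
|\rho|\le1,\qquad 1-\rho\le C\max\{u_1,u_2\}^\alpha,\qquad 1-|\rho|\ge\kappa_0\ \text{ where }u_2\ge\delta_0 .
\end{equation}
Let $\mathcal A\varphi=\varphi''+\gamma[\varphi(\cdot-r)-\varphi+r\varphi']$. Testing \eqref{enth} with $e^{\nu y}\varphi(y)$, $\varphi\in C^2_b(\R)$, and using \eqref{double}, we find
\begin{equation}\label{I}
\frac d{dt}\la X,\varphi\ra=\int w\mathcal A\varphi-\gamma\int(1-\rho)w\,\varphi(\cdot-r)-c_0\int k(\nu\varphi+\varphi').
\end{equation}
For $\varphi\ge0$, Lemma \ref{l:kato} (or \eqref{enth}, if $u_2=0$) gives in the same way
\begin{equation}\label{K}
\frac d{dt}\la|X|,\varphi\ra\le\int|w|\mathcal A\varphi-\gamma\int(1-|\rho|)|w|\,\varphi(\cdot-r)-c_0\int|k|(\nu\varphi+\varphi').
\end{equation}
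Taking $\varphi=1$, we see that $\|X(t)\|$ is nonincreasing and
\begin{equation}\label{diss}
\int_0^\infty\!\!\int\big[\gamma(1-|\rho|)|w|+c_0\nu|k|\big]\,dy\,dt\le\|X(0)\|.
\end{equation}

We use the slow variables $s=t/L^2$, $\xi=y/L$, and write $\varphi_L(y)=\varphi(y/L)$. Functions in $C_0(0,1)$, such as $\psi_j(\xi)=\sin j\pi\xi$, are extended by zero. For a finite signed measure $\mathfrak m$ on $(0,1)$,
\begin{equation}\label{V}
V(s,\xi)=2\sum_{j\ge1}e^{-j^2\Lambda s}\,\mathfrak m(\psi_j)\,\psi_j(\xi)
\end{equation}
is the solution of $V_s=DV_{\xi\xi}$ on $(0,1)$ with zero boundary values and initial value $\mathfrak m$.

\begin{lem}\label{l:lim}
Consider a sequence $\mu\to\infty$, and for each $\mu$ a pair $u_1,u_2$ as above. Suppose that $N:=\|X(0)\|>0$ and $\|X_{u_i}(0)\|\le B$, with $B$ fixed. Assume one of the following.
\begin{itemize}
\item[(a)] $u_2=0$ and $N\ge1/B$.
\item[(b)] For all $\ep,K>0$, if $\mu$ is large and $0\le s\le K$, then $u_1,u_2>0$ for $\ep\le\xi\le1-\ep$, and $u_2\ge\delta_0$ for $\xi\le-\ep$.
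\end{itemize}
Then along a subsequence there is $\mathfrak m$, of total variation at most $1$, such that
\begin{align}
N^{-1}\la X(sL^2),\varphi_L\ra&\to\int_0^1V(s)\varphi
&&\text{for $\varphi\in C_0(0,1)$, locally uniformly in }s\ge0,\label{weak}\\
N^{-1}\|X(sL^2)\|&\to\|V(s)\|_{L^1}&&\text{for every }s>0.\label{strong}
\end{align}
Here $V(0)$ means $\mathfrak m$. In case {\rm(a)}, $\mathfrak m\ge0$.
\end{lem}

\begin{proof}
Divide $X,w,k$ by $N$, and set $W(s,\xi)=Lw(L^2s,L\xi)$. Then $\int|W|\,d\xi\le\|X\|\le1$. For smooth $\varphi$ with bounded derivatives, Taylor's formula gives
\begin{equation}\label{taylor}
L^2\mathcal A\varphi_L=(1+\gamma r^2/2)(\varphi'')_L+O(1/L).
\end{equation}

\emph{Step 1. For fixed $\ep$ and $K$,}
\begin{equation}\label{small}
\int_0^K\!\!\int_{\xi\notin[-\ep,1+\ep]}|W|\,d\xi\,ds\to0,\qquad
\int_0^{KL^2}\!\!\int_{\ep L}^{(1-\ep)L}\big[(1-\rho)|w|+|k|\big]\,dy\,dt\to0 .
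\end{equation}
For admissible $u_i$ we have $\mu^{-1}\int_{h_i-1}^{h_i}e^{\nu(x-c_0t)}dx\le\|X_{u_i}(t)\|\le B$. Thus $h_i(t)-c_0t\le L+C$, and $W=0$ for $\xi>1+\ep$. For $\xi<-\ep$ we use $|w|\le BUe^{\nu y}$ in case (a), and \eqref{rho}, \eqref{diss} in case (b). This proves the first limit.

In the second integral, $|k|\le Be^{-\nu\ep L}$ in case (a), and $k=0$ in case (b). Since $\chi_t\ge0$, \eqref{enth} gives $(u_i)_t\le(u_i)_{xx}+\sup f$ on $\R$. Apply the heat kernel over a time interval of length $\sigma=e^{-\nu\ep L}$, and use $\int e^{\nu y}u_i\le B$. We obtain
\[
u_i\le C\sigma^{-1/2}e^{-\nu y}+C\sigma\le C\sigma^{1/2}\qquad(t\ge\sigma,\ y\ge\ep L).
\]
By \eqref{rho}, the integral of $(1-\rho)|w|$ is at most $2\sigma+CKL^2\sigma^{\alpha/2}\to0$.

\smallskip
\emph{Step 2. With $C$ independent of $\ep\in(0,1/8)$,}
\begin{equation}\label{layer}
\limsup\int_0^K\big\la|X(sL^2)|,\mathbf 1_{\{\xi\notin(\ep,1-\ep)\}}\big\ra\,ds\le C\ep^2 .
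\end{equation}
Fix a smooth $\Psi\ge0$ that is constant on $(-\infty,-3]$ and on $[3,\infty)$, with $\Psi''\le0$ on $[-1,\infty)$ and $\Psi''\le-1$ on $[-1,2]$. Put $\Phi(\xi)=\ep^2\Psi(\min\{\xi,1-\xi\}/\ep)$. Integrate \eqref{K} with $\varphi=\Phi_L$. By \eqref{diss} and \eqref{taylor},
\[
-(1+\gamma r^2/2)\int_0^K\!\!\int|W|\Phi''\le C\ep^2+o(1).
\]
With the first limit in \eqref{small}, this gives $\limsup\int_0^K\int_{\xi\notin(2\ep,1-2\ep)}|W|\le C\ep^2$. Now \eqref{layer} follows, because $|X^1|\le\gamma|w(t+\theta-\tau,y+r)|$, while $k$ and the times $t\le\tau$ contribute $O(L^{-2})$.

\smallskip
\emph{Step 3. Proof of \eqref{weak}.}
Let $\varphi\in C_c^\infty(0,1)$. By Fubini's theorem and \eqref{small},
\[
\int_0^s\la X,(\varphi'')_L\ra\,ds'=(1+\gamma\tau)\int_0^s\!\!\int W\varphi''+o(1).
\]
Hence \eqref{I}, \eqref{taylor} and \eqref{small} give, uniformly for $s\le K$,
\[
\la X(sL^2),\varphi_L\ra=\la X(0),\varphi_L\ra+D\int_0^s\la X,(\varphi'')_L\ra\,ds'+o(1).
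\]
Take for $\varphi$ a cut-off of $\psi_j$ that equals $\psi_j$ on $[\ep,1-\ep]$, with $|\varphi-\psi_j|\le C_j\ep$ and $|\varphi''|\le C_j/\ep$. By \eqref{layer}, the function $a_j(s)=\la X(sL^2),(\psi_j)_L\ra$ satisfies
\[
a_j(s)=a_j(0)-j^2\Lambda\int_0^sa_j+O(\ep)+o(1).
\]
As $\ep$ is arbitrary, $a_j(s)=e^{-j^2\Lambda s}a_j(0)+o(1)$. Let $\mathfrak m$ be a weak-$*$ limit of the functionals $\varphi\mapsto\la X(0),\varphi_L\ra$ on $C_0(0,1)$. Sine polynomials are dense in this space, so \eqref{weak} follows.

\smallskip
\emph{Step 4. In case {\rm(b)}, $(1+\gamma\tau)W\to V$ in $L^1_{loc}(\mathcal O)$, where $\mathcal O=(0,\infty)\times(0,1)$.}
When $(s,\xi)$ stays in a compact subset of $\mathcal O$ and $\mu$ is large,
\begin{equation}\label{weq}
w_t=w_{yy}-\gamma rw_y-\gamma\Theta,\qquad \Theta:=w-(\rho w)(t-\tau,y+r).
\end{equation}
Both $w$ and $\Theta$ are bounded in $L^\infty_tL^1_y$. The one-dimensional heat kernel is at most $Ct^{-1/2}$, which is integrable at $t=0$. So Duhamel's formula, with a cut-off on unit cylinders, gives $|w|\le C$ on such sets.

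Let $\zeta\in C_c^\infty(\mathcal O)$, $0\le\zeta\le1$, and $Z(t,y)=\zeta^4(t/L^2,y/L)$. Multiply \eqref{weq} by $2Zw$ and integrate. Since $2w\Theta\ge\Theta^2+w^2-w^2(t-\tau,y+r)$,
\[
\iint Z(2w_y^2+\gamma\Theta^2)\le\iint w^2\Big[Z_t+Z_{yy}+\gamma\big(Z(t+\tau,y-r)-Z+rZ_y\big)\Big].
\]
By Taylor's formula the bracket is at most $CL^{-2}(\zeta^2+L^{-2})$. On its support $\iint w^2\le C\iint|w|\le CL^2$. After rescaling,
\[
\iint\zeta^4W_\xi^2\,d\xi\,ds+L\iint Z\Theta^2\,dy\,dt\le C\iint\zeta^2W^2\,d\xi\,ds+\frac CL .
\]
Moreover $\int|W|\,d\xi\le1$ implies
\[
\int\zeta^2W^2\,d\xi\le\sup_\xi\zeta^2|W|\le C+\Big(\int\zeta^4W_\xi^2\,d\xi\Big)^{1/2}.
\]
Therefore $W_\xi$ is bounded in $L^2_{loc}(\mathcal O)$, and $\iint Z\Theta^2\le C/L$.

For $\varphi\in C_c^\infty(0,1)$ put $m(t)=\int w\varphi_L$ and $n(t)=\int\Theta\varphi_L$. By the Cauchy--Schwarz inequality, $\int_{s_1L^2}^{s_2L^2}|n|\,dt=O(L)=o(L^2)$ for fixed $0<s_1<s_2$. Also
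\[
m'=-\gamma n+O(1/L),\qquad \la X(t),\varphi_L\ra=m(t)+\gamma\int_t^{t+\tau}(m-n).
\]
So \eqref{weak} yields $(1+\gamma\tau)\int W\varphi\,d\xi\to\int V\varphi\,d\xi$ in $L^1_{loc}(0,\infty)$. This proves the claim for $W$ and $V$ mollified in $\xi$. By the bound on $W_\xi$, the mollification error is uniformly small, and the claim follows.

\smallskip
\emph{Step 5. Proof of \eqref{strong}.}
The lower bound follows from \eqref{weak}. For $0<s_1<s_2$ and $\eta\in C_c^\infty(0,1)$ with $0\le\eta\le1$, we have
\[
\limsup\int_{s_1}^{s_2}\la|X|,\eta_L\ra\,ds\le\int_{s_1}^{s_2}\|V(s)\|_{L^1}\,ds .
\]
In case (a) this follows from \eqref{weak}, since $X\ge0$. In case (b) it follows from Step 4. By \eqref{layer} we may replace $\eta_L$ by $1$. Since $\|X\|$ is nonincreasing, dividing by $s_2-s_1$ and letting $s_1\uparrow s_2$ gives the upper bound.
\end{proof}

\subsection{The shape of the leading edge}

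\begin{lem}\label{l:rate}
There is $C_0$ such that, for large $\mu$, every admissible $u$ satisfies
\[
\liminf_{t\to\infty}t^{-1}\ln\|X_u(t)\|\ge-C_0/L^2 .
\]
\end{lem}

\begin{proof}
We use a subsolution of the kind found in \cite[Proposition 3.3]{SF}. Let $F(\lambda,c,p')=\lambda^2-c\lambda-d+p'e^{-\lambda c\tau}$. The functions $\operatorname{Re}F(a+i\beta,c,p')$ and $\beta^{-1}\operatorname{Im}F(a+i\beta,c,p')$ are smooth and even in $\beta$, and at $\beta=0$ they equal $F$ and $F_\lambda$. At $(a,c,\beta,p')=(\nu,c_0,0,p)$ they vanish, and their Jacobian in $(a,c)$ is $\nu(1+\gamma\tau)(2+\gamma r^2)\ne0$. So for $\beta=2\pi/L$ and $p'=p-L^{-2}$ there are $a=\nu+O(L^{-2})$ and $c=c_0+O(L^{-2})$ with $F(a+i\beta,c,p')=0$.

For large $\mu$, \eqref{minor} holds with this $p'$ and $\delta=L^{-3/\alpha}<\delta_0$. Let
\[
\underline q(z)=\delta e^{a(z-L/2)}\sin\beta z\ \text{ on }[0,L/2],\qquad \underline q=0\ \text{ elsewhere}.
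\]
Since $\sin\beta z\le0$ on $[-c\tau,0]$, we have $\underline q''-c\underline q'-d\underline q+p'\underline q(\cdot-c\tau)\ge0$ on $(0,L/2)$. Also $\mu\underline q'(0^+)=\delta\beta e^{\nu L-aL/2}>c$ for large $\mu$.

By Lemma \ref{l:grow} there is $t_0$ with $u\ge\delta_0$ on $[t_0-\tau,t_0]\times[-L,1]$. Then $u\ge\underline q(c(t-t_0)-x)$ as long as $h(t)\ge c(t-t_0)$. At a first time of equality we would have $h'\ge\mu\underline q'(0^+)>c$, which is impossible. So $h(t)>c(t-t_0)$ for all $t\ge t_0$. Finally, $\|X_u(t)\|\ge\mu^{-1}e^{\nu(h(t)-1-c_0t)}$.
\end{proof}

\begin{prop}\label{p:shape}
For large $\mu$ one can assign to each admissible $u$ a time $T(u)$ so that the following holds. Call the translates $u(t+t_0,x+x_0)$ with $t_0\ge T(u)$ \emph{settled}. Then for fixed $B$ and $\varphi\in C_0(0,1)$,
\[
\frac{\|X_u(sL^2)\|}{\|X_u(0)\|}\to e^{-\Lambda s},\qquad
\frac{\la X_u(sL^2),\varphi_L\ra}{\|X_u(0)\|}\to\frac\pi2e^{-\Lambda s}\int_0^1\varphi\psi_1
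\qquad\text{as }\mu\to\infty.
\]
The convergence is locally uniform in $s\ge0$, and uniform over all settled $u$ with $1/B\le\|X_u(0)\|\le B$.
\end{prop}

\begin{proof}
Let $P_s$ be the semigroup in \eqref{V}. For $\mathfrak m\ge0$ we have $\|V(s)\|_{L^1}=\mathfrak m(P_s1)$, and $P_11$ and $P_21$ are both comparable to $\psi_1$. Hence $\|V(2)\|_{L^1}\ge\vartheta_1\|V(1)\|_{L^1}$, with $\vartheta_1>0$ independent of $\mathfrak m$. Fix $0<\vartheta<\min\{\vartheta_1,e^{-C_0}\}$, and put $\mathcal R(t)=\|X_u(t+L^2)\|/\|X_u(t)\|$.

For large $\mu$, $\mathcal R(t)\ge\vartheta$ implies $\mathcal R(t+L^2)\ge\vartheta$. Otherwise take a sequence of counterexamples, translated so that $t=0$ and $\|X_u(0)\|=1$. Lemma \ref{l:lim}(a) gives $\|V(1)\|_{L^1}\ge\vartheta$ and $\mathcal R(L^2)\to\|V(2)\|_{L^1}/\|V(1)\|_{L^1}>\vartheta$, a contradiction.

By Lemma \ref{l:rate}, $\mathcal R(j_0L^2)\ge\vartheta$ for some integer $j_0$, and then the same holds for all larger integers. Since $\|X_u\|$ is nonincreasing, $\mathcal R(t)\ge\vartheta^2$ for all $t\ge j_0L^2$. Set $T(u)=j_0L^2+L^3$.

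Now take a sequence of settled functions as in the statement, with $\mu\to\infty$, and an integer $S\ge1$. Apply Lemma \ref{l:lim}(a) from the time $-SL^2$, at which the norm lies in $[1/B,B\vartheta^{-2S}]$. The limit satisfies $\|V(S)\|_{L^1}\ge\vartheta^{2S}$, so $\mathfrak m\neq0$. As $|\mathfrak m(\psi_j)|\le j\,\mathfrak m(\psi_1)$,
\[
\frac{V(S+s)}{\|V(S)\|_{L^1}}=\frac\pi2e^{-\Lambda s}\psi_1+O(e^{-3\Lambda S})
\]
for large $S$, uniformly in $\mathfrak m$ and $s\ge0$. Letting $S\to\infty$ gives both limits. The first is locally uniform in $s$ by monotonicity.
\end{proof}

For $u=q(ct+a-x)$ a time translation is also a space translation, so $u$ is settled. Moreover $\|X_u(t)\|=e^{\nu(c-c_0)t}\|X_u(0)\|$. Hence $c\le c_0$, and Proposition \ref{p:shape} gives
\begin{equation}\label{speed}
\nu(c_0-c)L^2\to\Lambda\qquad\text{as }\mu\to\infty,
\end{equation}
uniformly over all semi-waves.

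\subsection{Convergence to the semi-wave}
Write $\ell(X)=\la X,(\psi_1)_L\ra$ and $C_1=1+2\sum_{j\ge2}e^{-(j^2-4)\Lambda}$.

\begin{lem}\label{l:contr}
Let $K\ge1$, and let $\mu$ be large, depending on $K$. Let $u_1$ be settled and $u_2=q(ct+a-x)$ for a semi-wave $(c,q)$. Suppose $\frac14\le\|X_{u_i}(0)\|\le4$. Then $X=X_{u_1}-X_{u_2}$ satisfies
\begin{equation}\label{contr}
\|X(KL^2)\|\le C_1\big(e^{-\Lambda K}|\ell(X(0))|+e^{-4\Lambda K}\|X(0)\|\big).
\end{equation}
If $u_1$ is a translate of $u_2$, then also
\begin{equation}\label{trans}
\|X(0)\|\le4C_1|\ell(X(0))|.
\end{equation}
\end{lem}

\begin{proof}
We first check hypothesis (b) of Lemma \ref{l:lim} along any sequence of such pairs with $\mu\to\infty$. The state $X_{u_i}(t)$ is supported in $g_i(t)-c_0t-r\le y\le h_i(t)-c_0t$. Apply Proposition \ref{p:shape} to nonzero functions $\varphi\ge0$ supported in $(0,\ep/2)$ and in $(1-\ep/2,1)$. It shows that $u_i>0$ for $\ep\le\xi\le1-\ep$ when $s$ is bounded and $\mu$ is large.

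Next take $\varphi$ supported in $(0,\ep')$, where $\ep'<1/4$. Then $\la X_{u_2}(t),\varphi_L\ra$ is bounded below by a positive constant, and the term $\chi_2/\mu$ contributes $o(1)$ to it. The rest is at most $CLe^{\nu\ep'L}$ times the maximum of $u_2(t,\cdot)$ over $0\le y\le\ep'L+r$, because $u_2$ is a travelling wave and $f(u_2)\le pu_2$. So this maximum is at least $e^{-2\nu\ep'L}$. By \eqref{qlow}, $u_2\ge\delta_0$ for $\xi\le-3c_0\nu\ep'/\lambda_0$ when $\mu$ is large. Since $\ep'$ is arbitrary, (b) holds.

Suppose \eqref{contr} failed along a sequence $\mu\to\infty$. Lemma \ref{l:lim} would give
\[
\|V(K)\|_{L^1}\ge C_1\big(e^{-\Lambda K}|\mathfrak m(\psi_1)|+e^{-4\Lambda K}\big).
\]
But \eqref{V} gives $\|V(K)\|_{L^1}\le2e^{-\Lambda K}|\mathfrak m(\psi_1)|+(C_1-1)e^{-4\Lambda K}$, which is smaller.

For \eqref{trans}, fix $K_0\ge1$ with $C_1e^{-3\Lambda K_0}\le\frac14$. For two translates of one semi-wave, \eqref{speed} gives
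\[
\|X(K_0L^2)\|=e^{\nu(c-c_0)K_0L^2}\|X(0)\|\ge\tfrac12e^{-\Lambda K_0}\|X(0)\|.
\]
Now apply \eqref{contr} with $K_0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}.}
Fix $K\ge1$ with $2C_1(1+4C_1)e^{-3\Lambda K}\le\frac12$. Below we make finitely many requirements that $\mu$ be large. They depend only on $f,d,\tau$, and they define $\mu_0$. Let $(c,q)$ be any semi-wave, and let $Q_a(t)$ be the state of $q(ct+a-x)$. Thus $\|Q_a(t)\|=e^{\nu a+\nu(c-c_0)t}\|Q_0(0)\|$. Let $u$ be admissible; every spreading solution becomes admissible after a time shift.

\smallskip
\emph{Step 1. Choice of the shifts.}
Put $t_j=T(u)+jKL^2$, $N_j=\|X_u(t_j)\|$ and
\[
\ell_j(X)=\big\la X,(\psi_1)_L(\cdot-\nu^{-1}\ln N_j)\big\ra .
\]
The translation that moves $t_j$ to $0$ and normalizes $N_j$ to $1$ turns $\ell_j/N_j$ into $\ell$. By Proposition \ref{p:shape}, the ratios $\ell_j(X_u(t_j))/N_j$ and $\ell_j(Q_a(t_j))/\|Q_a(t_j)\|$ are close to $\pi/4$ whenever $\|Q_a(t_j)\|/N_j\in[\frac12,2]$. The intermediate value theorem gives $a_j$ with
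\[
\ell_j(Q_{a_j}(t_j))=\ell_j(X_u(t_j)),\qquad \tfrac12\le\|Q_{a_j}(t_j)\|/N_j\le2 .
\]
By the same proposition, $N_{j+1}\ge\frac12e^{-\Lambda K}N_j$ and $\|Q_{a_j}(t_{j+1})\|/N_{j+1}\in[\frac14,4]$.

\smallskip
\emph{Step 2. Contraction.}
Let
\[
\Delta_j=\frac{\|X_u(t_j)-Q_{a_j}(t_j)\|}{N_j}\le3,\qquad
\Delta_j'=\frac{\|X_u(t_{j+1})-Q_{a_j}(t_{j+1})\|}{N_{j+1}} .
\]
By \eqref{contr}, $\Delta_j'\le2C_1e^{-3\Lambda K}\Delta_j$. By \eqref{trans} and the choice of $a_{j+1}$, at time $t_{j+1}$ we have
\[
\|Q_{a_{j+1}}-Q_{a_j}\|\le4C_1|\ell_{j+1}(X_u-Q_{a_j})|\le4C_1\Delta_j'N_{j+1}.
\]
Hence $\Delta_{j+1}\le(1+4C_1)\Delta_j'\le\frac12\Delta_j$. The last display also gives $|e^{\nu(a_{j+1}-a_j)}-1|\le C2^{-j}$. So $a_j$ converges to some $H_1$, and $|a_j-H_1|\le C2^{-j}$.

From now on constants may depend on $\mu$ and $u$. By \eqref{qint}, $q$ is Lipschitz, so $\|Q_{a_j}(t)-Q_{H_1}(t)\|\le C2^{-j}e^{\nu(c-c_0)t}$. Since $\|X_u(t)-Q_{H_1}(t)\|$ is nonincreasing, we conclude, with $\omega_1=\ln2/(KL^2)$, that
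\begin{equation}\label{L1}
\int e^{\nu(x-ct)}\Big(|u-q(ct+H_1-x)|+\frac1\mu\big|\chi-\mathbf 1_{\{x<ct+H_1\}}\big|\Big)dx\le Ce^{-\omega_1t}.
\end{equation}

\smallskip
\emph{Step 3. Proof of {\rm(i)} and {\rm(ii)}.}
The second term in \eqref{L1} gives $|h(t)-ct-H_1|\le Ce^{-\omega_1t}$. If $u$ comes from another semi-wave, this shows that its speed is $c$, and hence that its profile is $q$. Together with \eqref{speed}, this proves (i).

As $h'$ is uniformly H\"older continuous, interpolation gives $|h'(t)-c^*|\le Ce^{-\omega_1t/5}$. The function $v=u-q(c^*t+H_1-x)$ is bounded and uniformly Lipschitz in $x$. Therefore
\[
|v(t,x)|^2\le C\int_x^{x+1}|v|\le Ce^{-\nu(x-c^*t)-\omega_1t}.
\]
This proves (ii) with $\omega=\omega_1/(5+\nu)$.

\smallskip
\emph{Step 4. Proof of {\rm(iii)}.}
Let $t_n\to\infty$, let $x_n$ be bounded below, and suppose $h(t_n)-x_n\to\infty$. We claim that $\liminf u(t_n,x_n)\ge\delta_0$. For bounded $x_n$ this is Lemma \ref{l:grow}. If $x_n\to\infty$, define $t_n'$ by $c^*t_n'+H_1-x_n=R+c^*\tau+1$. By (ii), $u$ exceeds a fixed positive constant on $[t_n'-\tau,t_n']\times[x_n-R,x_n+R]$. Since $t_n-t_n'\to\infty$, Lemma \ref{l:grow} again gives the claim.

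Thus every limit of $u(t_n+\cdot,x_n+\cdot)$ is an entire solution with values in $[\delta_0,U]$. By Lemma \ref{l:liou}, $u(t_n,x_n)\to u^*=q(\infty)$. Points at bounded distance from $h(t)$ are covered by (ii). This proves \eqref{SF}. \hfill$\Box$

\section{Spreading faster than the semi-wave}

In this section $d=1$, $J$ is large, and $\sigma=J^{-1/2}$. Choose a smooth $f$ with $f(0)=0$ and $f''(0)<0$ that is concave on $[0,1]$ and satisfies
\[
f=J+3\ \text{ on }[1/J,1],\qquad -2J\le f'\le0\ \text{ on }[1,2],\qquad f=3\ \text{ on }[2,\infty).
\]
Then $p\ge J(J+3)$, and {\bf(H)}, {\bf(S)}, {\bf(L)} hold. Also $f(s)\ge\min\{2s,3\}$. So $I\subset f(I)$ forces $\min I\ge3$, and {\bf(A)} holds with $u^*=3$.

We shall see that the slope of the semi-wave at the front is $O(\sqrt J)$. By contrast, the solution constructed below alternates between bursts of births and pauses, and its mean slope at the front is at least a constant times $J$.

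\subsection{A half-line problem}
Put $\underline q(z)=\frac52\sin\frac{z-\sigma/2}3$ for $\frac34\sigma\le z\le\frac\sigma2+\frac{3\pi}2$, and $\underline q=\frac52$ for larger $z$. For $z\le\frac34\sigma$ let $\underline q=a(z-z_*)_+^2$, with $a$ and $z_*$ chosen so that $\underline q\in C^1$. Then $z_*=\frac34\sigma-6\tan\frac\sigma{12}>0$, and
\[
\underline q\ge1/J\ \text{ on }[\sigma,\infty),\qquad \underline q=5/2\ \text{ on }[5,\infty).
\]
We consider
\begin{equation}\label{half}
v_t=v_{zz}-v+f(v(t-\tau,z))\quad(z>0),\qquad v(t,0)=0,\qquad \underline q\le v\le J+3.
\end{equation}
The Green function of $\partial_t-\partial_z^2+1$ on the half-line is
\[
\Gamma(t,z,y)=e^{-t}(4\pi t)^{-1/2}e^{-(z-y)^2/4t}(1-e^{-zy/t}).
\]
It satisfies $\int_0^\infty\Gamma\,dt\le\min\{z,y\}$. For $0<z,y\le5$ we have, with absolute constants,
\begin{equation}\label{green}
\Gamma(t,z,y)\asymp zy\,e^{-t}t^{-3/2}\quad(t\ge1),\qquad \int_0^1\Gamma\,dt\ge\kappa\min\{z,y\}.
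\end{equation}
For the last bound, integrate over $\frac1{50}\le t/\max\{z,y\}^2\le\frac1{25}$.

\begin{lem}\label{l:cycle}
There are absolute constants $\kappa_1,\kappa_2>0$ and $C_2\ge1$ such that the following holds if $J$ is large and $\tau$ is large depending on $J$.
\begin{itemize}
\item[(i)] Let $v$ be defined for $t\ge-2\tau$, with the bounds in \eqref{half}, and let it solve \eqref{half} for $t>-\tau$. Suppose $v\ge2$ on $[-\tau-1,0]\times[\sigma,5]$. Then for some $t_2\in[\tau,2\tau]$,
\begin{equation}\label{on}
f(v(t-\tau,z))=J+3\quad\text{for } t_2\le t\le t_2+\tau,\ \ \sigma\le z\le\min\{\tfrac1{20},\kappa_1\sigma e^{t-t_2}\}.
\end{equation}
\item[(ii)] Let $v$ solve \eqref{half} for $t>t_2$ and satisfy \eqref{on}. Put $T=t_2+\tau+C_2+1$. Then $v>2$ on $[T-\tau-1,T]\times[\sigma,5]$, and $\int_{t_2}^Tv_z(t,0)\,dt\ge\kappa_2J\tau/2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Assume $(J+3)e^{-\tau}\le\frac1{10}$. Let $t_1\in[0,\infty]$ be the first nonnegative time at which $\min_{[\sigma,5]}v\le2$. The excess source $F=(f(v(t-\tau,z))-3)_+\le J$ is always supported in $z\le5$. For $-1\le t\le t_1+\tau$ it is supported in $z\le\sigma$.

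In Duhamel's formula, a source at most $3$ contributes at most $3z$. A source at most $J$ supported in $[0,\sigma]$ contributes at most $J\sigma^2/2=\frac12$. Hence $v(\tau,\sigma)\le\frac1{10}+3\sigma+\frac12<2$, and so $t_1\le\tau$. For $t_1\le t\le t_1+\tau$ we get in the same way
\[
v_0\le v\le v_0+\tfrac1{10}+3z+\tfrac12,\qquad
v_0(t,z):=\int_{-\tau}^{t_1-1}\!\!\int_0^5\Gamma(t-s,z,y)F(s,y)\,dy\,ds .
\]
There is $z_1\in[\sigma,5]$ with $v_0(t_1,z_1)\le v(t_1,z_1)\le2$. By \eqref{green}, for $z\le5$,
\[
v_0(t,z)\le Ce^{-(t-t_1)}\frac z{z_1}v_0(t_1,z_1)\le\frac{2Cz}\sigma e^{-(t-t_1)} .
\]
Let $\kappa_1=\min\{1,1/(8C)\}$. For $\sigma\le z\le\min\{\frac1{20},\kappa_1\sigma e^{t-t_1}\}$ we obtain $1/J\le v\le1$. This is \eqref{on} with $t_2=t_1+\tau$.

(ii) Let $A=1+3/\kappa$ and $C_2=1+\ln(A/\kappa_1)$, and take $J$ so large that $A\sigma\le\frac1{40}$. If $t_2+C_2\le t\le t_2+\tau$, the source is at least $J$ on $[t-1,t]\times[\sigma,A\sigma]$. By \eqref{green},
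\[
v(t,z)\ge\kappa J(A-1)\sigma^2=3\qquad(\sigma\le z\le5).
\]
For large $\tau$ the source is also at least $J$ on $[t_2+\frac\tau2,t_2+\tau]\times[\frac1{40},\frac1{20}]$. For each $t\in[t_2+\frac\tau2+2,T]$, this time interval contains a unit interval of times $s$ with $1\le t-s\le C_2+3$. So \eqref{green} gives $v(t,z)\ge\kappa_2Jz$ for these $t$ and $z\le5$, with an absolute $\kappa_2$. Both assertions follow once $\kappa_2\sqrt J>2$.
\end{proof}

\subsection{Return to the free boundary problem}\

\smallskip
\noindent{\bf Proof of Theorem \ref{t:ex}.}
Fix $J$ and $\tau\ge C_2+1$ as in Lemma \ref{l:cycle}, with $\kappa_2J/16>M\sqrt{6(J+3)}$.

\smallskip
\emph{Step 1. The solution.}
Fix a smooth $\phi_0$ that is positive on $(0,\infty)$, equals $3$ for large $z$, and satisfies $\underline q\le\phi_0\le\min\{3z,3\}$. On $[-\tau,0]$ take $h=-g=1/\mu$ and $\phi=\phi_0(1/\mu-|x|)$. For small $\mu$ the solution is even in $x$ and spreads. It satisfies $u\le J+3$, and by \eqref{hprime} $h'\le C\mu$ with $C$ independent of $\mu$.

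We claim that $u\ge\underline q(h(t)-|x|)$ for all $t$ if $\mu$ is small. Since $f(s)\ge\min\{2s,3\}$, it suffices to check that
\[
h'\underline q'(z)-\underline q''(z)+\underline q(z)\le\min\big\{2\underline q\big(z-h(t)+h(t-\tau)\big),3\big\}.
\]
For $z<\frac34\sigma$ the left side is nonpositive. For $z>\frac34\sigma$ we have $-\underline q''+\underline q\le\frac{10}9\underline q$, and this is below $\min\{2\underline q,3\}$ by a fixed positive amount. The remaining terms are $O(\mu)$, so the claim holds.

Let $\mu\to0$ along a sequence, with arbitrary times $t_\mu\ge0$. By parabolic estimates, a subsequence of $u(t_\mu+t,h(t_\mu+t)-z)$ converges locally uniformly, together with its $z$-derivative for $t\ge0$, to a solution of \eqref{half}. If $t_\mu\ge\tau$, the limit is defined for $t\ge-2\tau$ and solves the equation for $t>-\tau$.

\smallskip
\emph{Step 2. The bursts recur.}
Call $t_0\ge\tau$ \emph{good} if $u(t,h(t)-z)\ge2$ on $[t_0-\tau-1,t_0]\times[\sigma,5]$. The limit with $t_\mu=0$ satisfies \eqref{on} with $t_2=0$. By Lemma \ref{l:cycle}(ii), the time $\tau+C_2+1$ is good for small $\mu$.

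For small $\mu$, every good time $t_0$ is followed by a good time $t_0+T$ with
\[
\tau\le T\le4\tau,\qquad h(t_0+T)-h(t_0)\ge\kappa_2\mu J\tau/4 .
\]
Otherwise take $\mu\to0$ and good times $t_\mu$ for which this fails. Lemma \ref{l:cycle}(i) and (ii) apply to the limit. They give both properties with strict margins, so these properties hold for small $\mu$ in the sequence, a contradiction. By induction,
\[
\liminf_{t\to\infty}h(t)/t\ge\kappa_2\mu J/16 .
\]

\smallskip
\emph{Step 3. The speed of the semi-wave.}
By \eqref{qint}, $c^*/\mu=q'(0^+)\le J+3$. So $c^*\to0$ as $\mu\to0$. Along subsequences, $q$ converges in $C^1_{loc}([0,\infty))$ to a bounded solution $q_0\ge0$ of $q_0''=q_0-f(q_0)$ with $q_0(0)=0$. The quantity $\frac12q_0'^2+\int_0^{q_0}(f(s)-s)\,ds$ is constant, and $\inf|q_0'|=0$. Hence $q_0'(0)^2\le2\int_0^3f\le6(J+3)$. Thus
\[
\limsup_{\mu\to0}c^*/\mu\le\sqrt{6(J+3)},
\]
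and the theorem follows from Step 2 and the choice of $J$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BD} \'E. Brunet and B. Derrida, \emph{Shift in the velocity of a front due to a cutoff}, Phys. Rev. E, 56 (1997), 2597--2604.

\bibitem{CTTW} Q. Chen, S. Tang, Z. Teng and F. Wang, \emph{Spreading dynamics of a diffusive epidemic model with free boundaries and two delays}, European J. Appl. Math., 2023.

\bibitem{CMYZ} I.-L. Chern, M. Mei, X. Yang and Q. Zhang, \emph{Stability of non-monotone critical traveling waves for reaction-diffusion equations with time-delay}, J. Differential Equations, 259 (2015), 1503--1541.

\bibitem{DFS} Y. Du, J. Fang and N. Sun, \emph{A delay induced nonlocal free boundary problem}, Math. Ann., 386 (2023), 2061--2106.

\bibitem{DL} Y. Du and Z. Lin, \emph{Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary}, SIAM J. Math. Anal., 42 (2010), 377--405.

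\bibitem{DM} Y. Du and Z. Ma, \emph{Semi-wave and sharp estimates of propagation for monostable free boundary problems in time-periodic environment}, arXiv:2606.15657.

\bibitem{DMZ} Y. Du, H. Matsuzawa and M. Zhou, \emph{Sharp estimate of the spreading speed determined by nonlinear free boundary problems}, SIAM J. Math. Anal., 46 (2014), 375--396.

\bibitem{FT} J. Fang and K. Tan, \emph{Well-posedness of a nonlocal stage-structured population model with free boundary}, J. Math. Study, 57 (2024), 309--330.

\bibitem{Fisher} R.A. Fisher, \emph{The wave of advance of advantageous genes}, Ann. Eugenics, 7 (1937), 355--369.

\bibitem{GBN} W.S.C. Gurney, S.P. Blythe and R.M. Nisbet, \emph{Nicholson's blowflies revisited}, Nature, 287 (1980), 17--21.

\bibitem{KPP} A.N. Kolmogorov, I.G. Petrovski and N.S. Piskunov, \emph{A study of the diffusion equation with increase in the amount of substance, and its application to a biological problem}, Bull. Moscow Univ. Math. Mech., 1 (1937), 1--25.

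\bibitem{So} A. Solar, \emph{Stability of semi-wavefronts for delayed reaction-diffusion equations}, arXiv:1704.03011.

\bibitem{ST} A. Solar and S. Trofimchuk, \emph{Speed selection and stability of wavefronts for delayed monostable reaction-diffusion equations}, arXiv:1412.3129.

\bibitem{SF} N. Sun and J. Fang, \emph{Propagation dynamics of Fisher-KPP equation with time delay and free boundaries}, arXiv:1812.02972.

\bibitem{V} J.L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\bibitem{XJMY} T. Xu, S. Ji, M. Mei and J. Yin, \emph{Variational approach of critical sharp front speeds in degenerate diffusion model with time delay}, Nonlinearity, 33 (2020), 4013--4029.

\end{thebibliography}
\end{document}
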